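\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\adj}{adj}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\ZZ}{\mathbf Z}
\renewcommand{\AA}{\mathbf A}
\newcommand{\un}{\mathbf 1}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\title{Integral finiteness and duality for motives over quasi-excellent schemes}
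\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We assume that varieties over fields of characteristic $p$ have regular proper
birational models. We deduce that the six operations preserve constructible
motivic spectra over all quasi-excellent $\FF_p$-schemes of finite dimension, and
that Grothendieck--Verdier duality holds over every regular base of this kind. No
prime is inverted. The hypothesis involves no divisors with normal crossings, and
it is only used for valuations of rank one on rational function fields. The
geometric step consists in showing that every quasi-excellent $\FF_p$-scheme is
then covered by regular schemes in the $\cdh$-topology. The dimension of these
regular schemes is allowed to be large.
\end{abstract}

\maketitle
\tableofcontents

Two theorems govern the use of constructible sheaves: they are stable under the
six operations, and they satisfy biduality. For \'etale sheaves with torsion
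coefficients invertible on the base, the work of Gabber \cite{ILO} shows that
quasi-excellent schemes are the natural setting for these questions.

In the motivic theory, Ayoub \cite{ayoub} proved both theorems under hypotheses of
resolution of singularities. These hypotheses include the normal crossing
condition, and they bear on the very schemes over which one works. Cisinski and
D\'eglise \cite{CD} dispensed with them in characteristic $p$, for motives with
$\ZZ[1/p]$-linear coefficients. They obtained finiteness over quasi-excellent
schemes \cite[Theorem 6.4]{CD} and duality over a field \cite[Theorem 7.3]{CD}.
For motivic spectra over a field, with $p$ inverted, see \cite{BD} and
\cite{EK}. All of these arguments use alterations of degree prime to some
$\ell\neq p$, and so they give no information at $p$.

Much has happened since. Zhang \cite{zhang} compared Voevodsky's motives with
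modules over motivic cohomology on any noetherian base of finite dimension, still
with the residue characteristics inverted. Bachmann and Hopkins \cite{BH}
computed the motivic Steenrod algebra at the characteristic. Finally, the report
\cite{JS} sketches a proof of resolution for varieties over perfect fields of
large characteristic, and mentions the release of a formal proof of resolution in
every positive characteristic. It is thus timely to ask what resolution \emph{for
varieties} implies for integral motives over more general schemes. The classical
argument does not answer this question: already over $\FF_p[[t_1,\dots,t_n]]$, it
needs embedded resolution of schemes which are not of finite type over a field.

\bigskip

In this article we work under the following hypothesis.
\begin{itemize}
\item[(U$_p$)] Let $\kappa$ be a field of characteristic $p$, and let $W$ be a
valuation ring of rank one of the rational function field
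$\kappa(y_1,\dots,y_n)$ which contains $\kappa[y_1,\dots,y_n]$. Then every finite
subset of $W$ lies in a regular finitely generated $\kappa$-subalgebra of $W$.
\end{itemize}
By the valuative criterion of properness, (U$_p$) holds as soon as every variety
over a field of characteristic $p$ admits a proper birational morphism from a
regular scheme.

We prove that (U$_p$) implies both theorems, integrally and in the generality of
Gabber's work in characteristic $p$. The six operations preserve constructible
objects of $\SH$ over quasi-excellent $\FF_p$-schemes
(Theorem \ref{thm:finite}). If $B$ is a regular quasi-excellent $\FF_p$-scheme and
$f:X\to B$ is separated of finite type, then the map
\[
M\to\uHom(\uHom(M,f^!\un_B),f^!\un_B)
\]
is invertible for every constructible $M$ (Theorem \ref{thm:duality}). The same
holds for modules over any commutative motivic ring spectrum over $\FF_p$, in
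particular for modules over integral motivic cohomology.

These results are conditional, and we do not prove (U$_p$). We have not examined
the formal proof mentioned in \cite{JS}, and we do not know whether it covers
imperfect ground fields. Such fields cannot be avoided, as varieties over them are
among the schemes in our conclusions. We obtain nothing in mixed characteristic.

The proof has two parts. The first is Theorem \ref{thm:cover}: a point of a
quasi-excellent $\FF_p$-scheme with values in a henselian valuation ring lifts to
a regular scheme of finite type. Completing, algebraizing and approximating is the
strategy of Gabber \cite[Exp.~III and V]{ILO}. Induction on the rank goes back to
Zariski (see \cite{NS}), and our use of Jacobian minors is that of Tougeron and
Elkik \cite{elkik}. The point here is to let the dimension grow. We can then
replace a formal subscheme by a thin tube around it, and this tube is algebraic.

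The regular schemes produced in this way are neither proper nor generically finite
over the given scheme, so they are of no use for an induction on the dimension.
The second part deals with this. We express constructibility as the vanishing of a
$\cdh$-sheaf, built from the Verdier quotient by the constructible objects. Such a
vanishing can be tested on any cover.

\section*{Conventions}

A prime number $p$ is fixed. Apart from spectra of valuation rings, schemes are
noetherian $\FF_p$-schemes of finite dimension. For a scheme $X$, we write
$\Sch_X$ for the category of separated $X$-schemes of finite type. We use stable
$\infty$-categories; all functors are derived, and $\Map$ denotes the mapping
spectrum. The \emph{centre} of a homomorphism from a ring to a valuation ring is
the inverse image of the maximal ideal. Hypothesis (U$_p$) is mentioned in each
statement which depends on it.

\section{Motivic spectra and cdh-descent}

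\begin{num}\label{num:T}
Fix a commutative algebra $\mathcal E$ in $\SH(\FF_p)$, and let $\T(X)$ be the
category of modules in $\SH(X)$ over the pullback of $\mathcal E$. The sphere
spectrum gives $\T=\SH$. Motivic cohomology with coefficients in $\ZZ[1/p]$ gives
the $\cdh$-motives of \cite[Theorem 5.1]{CD}.

The categories $\T(X)$ carry the six operations and satisfy continuity for
projective systems with affine transition maps; see \cite{ayoub},
\cite[2.4.50, 7.2.18]{CD3} and \cite[Appendix C]{hoyois}. An object is
\emph{constructible} if it lies in the thick subcategory $\T_c(X)$ generated by
the objects $h_\sharp\un(n)$, with $h$ smooth, separated and of finite type and
$n\in\ZZ$. We shall use the following facts, none of which needs resolution of
singularities.
\begin{enumerate}
\item Constructibility is a Zariski-local property. It is preserved by $\otimes$,
by $f^*$ and by $f_!$ \cite[Section 4.2]{CD3}.
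\item The thick subcategory $\T_c(X)$ is generated by the objects $g_*\un(n)$,
with $g:Y\to X$ projective \cite[2.2.23]{ayoub}, \cite[4.2.13]{CD3}.
\item Let $N$ be an object of $\T(X)$. As functors of $g:T\to X$ in $\Sch_X$, both
$g_*g^*N$ and $g_!g^!N$ send Nisnevich squares and abstract blow-up squares to
cartesian squares \cite[Section 3.3]{CD3}.
\end{enumerate}
\end{num}

Absolute purity in equal characteristic is well known. We recall the argument,
which is that of \cite[Proposition 6.2]{CD}, to make clear that it is integral.

\begin{lm}\label{lm:purity}
Let $g:T\to B$ be a separated morphism of finite type between regular schemes.
Then $g^!\un_B$ is Zariski-locally of the form $\un(d)[2d]$. In particular, it is
invertible and constructible.
\end{lm}

\begin{proof}
Locally, $g$ is a closed immersion followed by the projection of an affine space.
So we may assume that $g$ is a closed immersion, cut out by functions
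$t_1,\dots,t_c$ which are part of a regular system of parameters at every point of
$T$. Then $g$ is the pullback of the origin of $\AA^c_{\FF_p}$, and base change
gives a map $\un_T(-c)[-2c]\to g^!\un_B$. By continuity, it suffices to prove that
this map is invertible when $B$ is local and $T$ is nonempty. By Popescu's theorem
\cite{popescu}, $B$ is then a limit of local schemes $B_\alpha$ which are
essentially smooth over $\FF_p$ and on which the $t_i$ are defined. The $dt_i$ are
linearly independent at the closed point of $B$, hence at that of $B_\alpha$. Thus
$B_\alpha\to\AA^c_{\FF_p}$ is essentially smooth, and the analogous map over
$B_\alpha$ is invertible. We conclude by continuity.
\end{proof}

\begin{num}\label{num:cdh}
By a \emph{$\cdh$-sheaf} on $\Sch_X$ we mean a presheaf of spectra $P$ which
vanishes on the empty scheme and sends Nisnevich squares and abstract blow-up
squares to cartesian squares. If $V$ is a henselian valuation ring over $X$, the
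stalk of $P$ at $V$ is the filtered colimit of the $P(T)$ over all factorizations
$\Spec V\to T\to X$ with $T$ in $\Sch_X$.

\emph{A $\cdh$-sheaf is zero if all these stalks are zero.} Indeed, henselian
valuation rings form a conservative family of points for the $\cdh$-topology
\cite{GK}, so the sheaves associated with the $\pi_nP$ vanish. As $X$ is
noetherian of finite dimension, Voevodsky's form of the Brown--Gersten theorem
\cite{Vcd,Vcdh} gives $P=0$.
\end{num}

\section{Regular covers: complete case}

\begin{num}\label{num:complete}
In this section, $C$ is a complete noetherian local $\FF_p$-algebra, $O$ is a
complete valuation ring of rank one with absolute value $|\cdot|$, and
$\varphi:C\to O$ is a local homomorphism which does not kill the maximal ideal.
\end{num}

\begin{df}\label{df:jac}
A \emph{Jacobian presentation} of $\varphi$ consists of an isomorphism
$C\simeq R/I$, where $R=\kappa[[t_1,\dots,t_n]]$ for some field $\kappa$, together
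with elements $g_1,\dots,g_c\in I$ and $h\in R$ such that
\[
hI\subset(g_1,\dots,g_c)\quad\text{and}\quad\varphi(\delta h)\neq0,
\qquad\text{where }\delta=\det(\partial g_i/\partial t_k)_{1\le i,k\le c}.
\]
\end{df}

Regularity of $C$ at $\ker\varphi$ may be visible only through derivations of the
coefficient field. After adjoining variables, we can turn these into partial
derivatives.

\begin{lm}\label{lm:jac}
Assume that $C$ is regular at $\ker\varphi$. For some $s\geq 0$, the map
$C[[u_1,\dots,u_s]]\to O$ which extends $\varphi$ and kills the $u_k$ has a
Jacobian presentation.
\end{lm}

\begin{proof}
Write $C=R/I$ with $R=\kappa[[t_1,\dots,t_n]]$, and let $P\subset R$ be the
kernel of $R\to O$. The ideal $IR_P$ is generated by elements
$g_1,\dots,g_c\in I$ which are part of a regular system of parameters of $R_P$.
Choose $h\notin P$ with $hI\subset(g_1,\dots,g_c)$.

Fix a $p$-basis of $\kappa$. For $b$ in this basis, let $D_b$ be the derivation
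$\partial/\partial b$, acting on the coefficients of power series. By Nagata's
Jacobian criterion \cite[Theorem 30.10]{matsumura}, there are $c$ derivations
$D_1,\dots,D_c$ among the $\partial/\partial t_k$ and the $D_b$ such that
$\det(D_kg_i)\notin P$. Let $b_1,\dots,b_s$ be the elements of the $p$-basis which
occur.

The field $\kappa$ is formally \'etale over the polynomial ring on its $p$-basis.
Hence there is a homomorphism $\kappa\to\kappa[[u_1,\dots,u_s]]$ which is the
identity modulo $(u)$, sends $b_k$ to $b_k+u_k$, and fixes the other elements of
the $p$-basis. Extend it to a continuous endomorphism $\theta$ of $R[[u]]$ fixing
the $t_i$ and the $u_k$. For $g\in R$ we have
\[
\theta(g)\equiv g+\sum_k u_kD_{b_k}(g)\pmod{(u)^2}.
\]
The map $\theta$ induces the identity on the graded ring of the $(u)$-adic
filtration, so it is an automorphism.

Use $\theta^{-1}$ to identify $R[[u]]/\theta(IR[[u]])$ with $C[[u]]$. The
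resulting map $R[[u]]\to O$ is still reduction modulo $(u)$ followed by $\varphi$.
Modulo $(u)$, the partial derivatives of $\theta(g_i)$ with respect to $t_k$ and
$u_k$ are $\partial g_i/\partial t_k$ and $D_{b_k}(g_i)$. After renumbering the
variables, the $\theta(g_i)$ and $\theta(h)$ form a Jacobian presentation.
\end{proof}

The next proposition is the only place where (U$_p$) is applied directly.

\begin{prop}\label{prop:complete}
Assume \textup{(U$_p$)}, and assume that $\varphi$ has a Jacobian presentation.
Then there are a $C$-algebra of finite type $E$ and a map of $C$-algebras
$\psi:E\to O$ such that $E$ is regular at the centre of $\psi$ and smooth over $C$
at $\ker\psi$.
\end{prop}

\begin{proof}
We use the notation of Definition \ref{df:jac}, and regard $\kappa$ as a subfield
of $O$. Put $\tau_i=\varphi(t_i)$. For $f\in R$, the image of $f$ in $O$ is
$f(\tau)$. We have $|\tau_i|<1$ for all $i$, and some $\tau_i$ is nonzero.

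\smallskip
\noindent\emph{First step: an algebraic tube.}
Let $j$ be a power of one of the $t_i$ such that the number
$\varepsilon=|j(\tau)|$ satisfies
\[
0<\varepsilon<|(\delta h)(\tau)|.
\]
Choose $N\geq1$ with $|\tau_i|^N<\varepsilon^3$ for all $i$. For $f\in R$, let
$f^\flat\in\kappa[t]$ be the sum of the terms of $f$ of degree less than $N$.

The ring $O$ contains a power series ring in one variable over $\kappa$, so it has
infinite transcendence degree over $\kappa$. We can therefore choose, one after
the other, elements $y_1,\dots,y_n\in O$ which are algebraically independent over
$\kappa$ and satisfy $|y_i-\tau_i|<\varepsilon^3$. Monomials of degree $N$ in the
$y_i$ have absolute value less than $\varepsilon^3$, and
\[
|f^\flat(y)-f(\tau)|<\varepsilon^3\qquad\text{for all }f\in R.
\]
Put $\varpi=j(y)$, so that $|\varpi|=\varepsilon$. Since $g_i(\tau)=0$, the
elements
\begin{equation}\label{eq:generators}
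y_i,\qquad \frac{y^\alpha}{\varpi^3}\ \ (|\alpha|=N),\qquad
\frac{g_i^\flat(y)}{\varpi^3},\qquad \frac{\varpi}{(\delta h)^\flat(y)}
\end{equation}
lie in the maximal ideal of $W=O\cap\kappa(y)$. This is a valuation ring of rank
one. By (U$_p$), there is a regular finitely generated $\kappa$-algebra
$B\subset W$ which contains them. Its fraction field is $\kappa(y)$.

Let $\n$ be the centre of $B\to O$, and let $\widehat B$ be the completion of
$B_\n$. For $f\in R$, the series $f(y)$ converges in $\widehat B$, and
$f(y)-f^\flat(y)$ lies in $\varpi^3\widehat B$. It follows from
\eqref{eq:generators} that
\begin{equation}\label{eq:divisibility}
g_i(y)\in\varpi^3\widehat B,\qquad
\varpi=\nu\,\delta(y)h(y)\quad\text{for some }\nu\in\n\widehat B.
\end{equation}

\smallskip
\noindent\emph{Second step: the algebra $E$.}
Put $e_i=2$ for $i\le c$ and $e_i=3$ for $i>c$. Define
\[
E_0=(C\otimes_\kappa B)[w_1,\dots,w_n]\big/
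\big(t_i-y_i-\varpi^{e_i}w_i\big)_{1\le i\le n},
\]
and let $E$ be the quotient of $E_0$ by its $\varpi$-power torsion. This is a
$C$-algebra of finite type. The map $\psi:E\to O$ is given by $\varphi$, by the
inclusion of $B$, and by $w_i\mapsto(\tau_i-y_i)/\varpi^{e_i}$. Note that
$|\psi(w_i)|<1$.

We have $E[1/\varpi]=C\otimes_\kappa B[1/\varpi]$. The prime $\ker\psi$ lies over
the generic point of $\Spec B$, where $B$ is smooth over $\kappa$. So $E$ is
smooth over $C$ at $\ker\psi$.

\smallskip
\noindent\emph{Third step: regularity.}
The centre of $\psi$ contains $\n$, the $t_i$ and the $w_i$. The rings $R$ and
$\kappa[t]$ agree modulo every power of $(t)$. Hence the completed local ring of
$E_0$ at the centre is $\widehat B[[w]]/I'$, where $I'$ is generated by the series
\[
f'=f(y_1+\varpi^{e_1}w_1,\dots,y_n+\varpi^{e_n}w_n),\qquad f\in I.
\]
By flatness of completion, the completed local ring of $E$ is the quotient of
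$\widehat B[[w]]/I'$ by its $\varpi$-power torsion.

Let $J$ be the matrix $(\partial g_i/\partial t_k)(y)$ for $1\le i,k\le c$; its
determinant is $\delta(y)$. Write $g'$ for the column $(g_i')_{i\le c}$ and
$w_{\le c}$ for the column $(w_i)_{i\le c}$. Taylor's formula and
\eqref{eq:divisibility} give
\[
g'=\varpi^2Jw_{\le c}+\varpi^3\rho,\qquad\rho\in\widehat B[[w]]^c.
\]
Define a column $G=(G_1,\dots,G_c)$ by
\[
G=w_{\le c}+\nu\,h(y)\adj(J)\rho,\qquad\text{so that}\qquad g'=\varpi^2JG.
\]
We have $G_i\equiv w_i$ modulo $\n$. Therefore
\[
\widehat B[[w]]/(G_1,\dots,G_c)\simeq\widehat B[[w_{c+1},\dots,w_n]].
\]
This ring is regular and has no $\varpi$-torsion. Once $\varpi$ is inverted,
$\delta(y)$ and $h(y)$ become units by \eqref{eq:divisibility}. So does $h'$,
which is congruent to $h(y)$ modulo $\varpi^2$ and is thus a unit multiple of
$h(y)$. Hence the ideals $I'$, $(g'_1,\dots,g'_c)$ and $(G_1,\dots,G_c)$ coincide
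after inverting $\varpi$. The completed local ring of $E$ at the centre of $\psi$
is therefore $\widehat B[[w]]/(G_1,\dots,G_c)$, which is regular.
\end{proof}

\section{Regular covers: general case}

We can now state the geometric result on which the rest of the article depends.

\begin{thm}\label{thm:cover}
Assume \textup{(U$_p$)}. Let $A$ be a quasi-excellent $\FF_p$-algebra and $V$ a
henselian valuation ring. Every homomorphism $A\to V$ factors through a regular
$A$-algebra of finite type.
\end{thm}

We first record the form in which it will be applied.

\begin{cor}\label{cor:test}
Assume \textup{(U$_p$)}. Let $X$ be quasi-excellent, and let $P$ be a $\cdh$-sheaf
on $\Sch_X$. If $P(T)=0$ whenever $T$ is regular, then $P=0$.
\end{cor}

\begin{proof}
Every object $T$ of $\Sch_X$ is quasi-excellent. By the theorem, a morphism
$\Spec V\to T$ from a henselian valuation ring factors through a regular affine
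$T$-scheme of finite type. So all stalks of $P$ vanish, and \ref{num:cdh} applies.
\end{proof}

\subsection{Descent from the completion}

\begin{num}\label{num:slice}
Let $V$ be a henselian valuation ring with a prime ideal $\q$ such that $V/\q$ has
rank one. Let $O$ be the completion of $V/\q$. We also write $|\cdot|$ for the
composite of the absolute value of $O$ with $V\to O$.

Let $(S,\m)$ be a quasi-excellent local $\FF_p$-algebra with a local homomorphism
$S\to V$. Let $\p$ be the inverse image of $\q$, and assume $\p\neq\m$. The map
$S\to O$ extends to a map $\varphi:\widehat S\to O$ as in \ref{num:complete}, and
$\ker\varphi$ lies over $\p$.
\end{num}

\begin{lm}\label{lm:descent}
Assume that $S$ is henselian. Let $E$ be an $\widehat S$-algebra of finite type
and $\psi:E\to O$ a map of $\widehat S$-algebras, with $E$ regular at the centre
of $\psi$ and smooth over $\widehat S$ at $\ker\psi$. Then $S\to V$ factors
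through an $S$-algebra of finite type $E'$ which is regular at the centre of
$E'\to V$.
\end{lm}

\begin{proof}
A henselian quasi-excellent local ring is excellent \cite[18.7.6]{EGA}. By
Popescu's theorem \cite{popescu}, it has the Artin approximation property: a
solution in $\widehat S$ of a finite system of polynomial equations over $S$ can
be approximated $\m$-adically by solutions in $S$.

Write $E=\widehat S[z_1,\dots,z_r]/(F_1,\dots,F_m)$ and $a=\psi(z)\in O^r$. Let
$e$ be the relative dimension of $E$ at $\ker\psi$, and put $c=r-e$. After
renumbering, smoothness gives polynomials $H$ and $L_{ki}$ such that
\begin{equation}\label{eq:identities}
HF_k=\sum_{i\le c}L_{ki}F_i\qquad(1\le k\le m)
\end{equation}
and $H(a)\Delta(a)\neq0$, where
$\Delta=\det(\partial F_i/\partial z_k)_{i,k\le c}$. Let $\pi$ generate the ideal
$\m V$; then $0<|\pi|<1$. Choose $N\geq2$ with
\[
|\pi|^N<|H(a)\Delta(a)|^2.
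\]
Apply Artin approximation to the coefficients in \eqref{eq:identities}. We get
polynomials $F'_k$, $H'$, $L'_{ki}$ over $S$ which satisfy the same identities and
are congruent to the given ones modulo $\m^N$. Put $E'=S[z]/(F'_1,\dots,F'_m)$,
and let $\Delta'$ be the corresponding minor.

\smallskip
\noindent\emph{A point with values in $V$.}
We have $V/\pi^NV=O/\pi^NO$, because $\q\subset\pi^NV$. Choose $a'\in V^r$
congruent to $a$ modulo $\pi^N$. Then $F'_i(a')\in\pi^NV$ and
$|\Delta'(a')|=|\Delta(a)|$. By Newton's lemma in the henselian ring $V$, there is
$a''\in V^r$ with
\[
F'_1(a'')=\dots=F'_c(a'')=0,\qquad a''\equiv a'\pmod{\pi^N\Delta'(a')^{-1}V}.
\]
The number $|\pi|^N/|\Delta(a)|$ is smaller than both $|H(a)|$ and $|\Delta(a)|$.
So $|H'(a'')|=|H(a)|$ and $|\Delta'(a'')|=|\Delta(a)|$. In particular
$H'(a'')\neq0$, and the identities \eqref{eq:identities} for the $F'_k$ show that
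all the $F'_k(a'')$ vanish. This defines $E'\to V$. The same identities show that
$E'$ is smooth over $S$, of relative dimension $e$, at the inverse image $\eta'$
of $\q$.

\smallskip
\noindent\emph{Regularity.}
Let $x$ be the centre of $\psi$ and $x'$ the centre of $E'\to V$. The points $a$
and $a''$ have the same reduction, so $x$ and $x'$ correspond under the
isomorphism $E/\m^2E\simeq E'/\m^2E'$. Hence $E_x$ and $E'_{x'}$ have the same
embedding dimension and the same residue field. Let $d$ be the transcendence
degree of this field over $S/\m$. Since $E_x$ is regular, it suffices to prove
that $\dim E'_{x'}\geq\dim E_x$.

The ring $E_x$ is a domain, and it is smooth over $\widehat S$ at
$\ker\psi\subset x$. So its generic point lies over a minimal prime
$\widehat P\subset\ker\varphi$ of $\widehat S$, with residual transcendence degree
$e$. Put $P=\widehat P\cap S$; this is a minimal prime of $S$ contained in $\p$.
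By smoothness at $\eta'$, there is a prime $P'\subset\eta'\subset x'$ of $E'$
which lies over $P$, also with residual transcendence degree $e$. The dimension
formula over the universally catenary rings $\widehat S$ and $S$ gives
\[
\dim E_x=\dim\widehat S/\widehat P+e-d,\qquad
\dim(E'/P')_{x'}=\dim S/P+e-d.
\]
The completion of the excellent local domain $S/P$ is equidimensional. So the two
right hand sides are equal, and the inequality follows.
\end{proof}

\begin{prop}\label{prop:step}
Assume \textup{(U$_p$)}. In the situation of \ref{num:slice}, suppose that $S_\p$
is regular. Then $S\to V$ factors through an $S$-algebra of finite type which is
regular at its centre.
\end{prop}

\begin{proof}
The map $S\to\widehat S$ is regular, so $\widehat S$ is regular at $\ker\varphi$.
Let $s$ be given by Lemma \ref{lm:jac}. Let $S^+$ be the henselization of
$S[u_1,\dots,u_s]$ at $(\m,u)$. As $V$ is henselian, there is a local map
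$S^+\to V$ which extends $S\to V$ and kills the $u_k$. The ring $S^+$ is
quasi-excellent, and its completion is $\widehat S[[u]]$.

By Proposition \ref{prop:complete} and Lemma \ref{lm:descent}, the map $S^+\to V$
factors through an $S^+$-algebra of finite type $E'$ which is regular at its
centre. Write $S^+$ as a filtered colimit of \'etale $S[u]$-algebras $S_\lambda$.
Then $E'=E_\lambda\otimes_{S_\lambda}S^+$ for some $\lambda$ and some
$S_\lambda$-algebra of finite type $E_\lambda$. The map $E_\lambda\to E'$ is flat,
so $E_\lambda$ is regular at the centre of $E_\lambda\to V$.
\end{proof}

\subsection{Induction on the rank}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $K$ be the fraction field of the image of $A$ in $V$. The valuation ring
$V\cap K$ dominates a noetherian local domain with fraction field $K$, so it has
finite rank by Abhyankar's inequality. Its henselization has the same rank and
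maps to $V$. We may thus assume that $V$ has finitely many prime ideals
$0=\q_0\subsetneq\dots\subsetneq\q_r$.

Call \emph{model} a factorization $A\to M\to V$ with $M$ of finite type over $A$.
We show by induction on $i$ that some model is regular at the inverse image of
$\q_i$. For $i=0$, take the image of $A$.

Let $M$ be a model which is regular at the inverse image $\p_i$ of $\q_i$, and let
$\p_{i+1}$ be the inverse image of $\q_{i+1}$. If $\p_i=\p_{i+1}$, there is
nothing to do. Otherwise, the valuation ring $V'=V_{\q_{i+1}}$ is henselian, and
we apply Proposition \ref{prop:step} to $M_{\p_{i+1}}\to V'$ with
$\q=\q_iV'$. After spreading out over $M$, we get an $A$-algebra of finite type
$M'$ with a map $M'\to V'$, such that $M'$ is regular at the centre.

It remains to clear denominators. Let $z_1,\dots,z_m$ generate $M'$ over $A$.
Choose $\sigma\in V\smallsetminus\q_{i+1}$ whose product with the image of each
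$z_k$ lies in $V$. Put
\[
M''=A[v,vz_1,\dots,vz_m]\subset M'[v,v^{-1}].
\]
Sending $v$ to $\sigma$ makes $M''$ a model. Since
$M''[v^{-1}]=M'[v,v^{-1}]$, this model is regular at the inverse image of
$\q_{i+1}$.

For $i=r$, we obtain a model $M$ which is regular at its centre. The regular locus
of $M$ is open, because $A$ is quasi-excellent. So $M[1/f]$ is regular for some
$f$ outside the centre, and the image of $f$ in $V$ is a unit.
\end{proof}

\section{Finiteness}

\begin{num}\label{num:Q}
For a scheme $X$, consider the Verdier quotient
\[
\Q(X)=\T(X)/\T_c(X).
\]
Up to idempotent completion, this is the Calkin category used in the study of
localizing invariants. As $\T_c(X)$ is thick, an object $M$ of $\T(X)$ is
constructible if and only if $\Map_{\Q(X)}(M,M)=0$.

The functors $f^*$ and $f_!$ pass to these quotients, by \ref{num:T}(1). If two
adjoint functors both preserve constructible objects, they remain adjoint on the
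quotients. This applies to $(e_\sharp,e^*)$ for $e$ \'etale and separated, and to
$(\pi^*,\pi_*)$ for $\pi$ proper.
\end{num}

We use Corollary \ref{cor:test} twice: first with the exceptional inverse image,
over a regular scheme, and then with the ordinary inverse image, in general.

\begin{prop}\label{prop:regular}
Assume \textup{(U$_p$)}. Let $B$ be a regular quasi-excellent scheme.
\begin{itemize}
\item[(a)] For $f:Z\to B$ separated of finite type, $f^!\un_B$ is constructible.
\item[(b)] For an open immersion $j:U\to B$, the object $j_*\un_U$ is
constructible.
\end{itemize}
\end{prop}

\begin{proof}
Put $\omega=f^!\un_B$. For $g:T\to Z$ in $\Sch_Z$, define
\[
P(T)=\Map_{\Q(Z)}(g_!g^!\omega,\omega).
\]
By \ref{num:T}(3), this is a $\cdh$-sheaf. If $T$ is regular, then
$g^!\omega=(fg)^!\un_B$ is constructible by Lemma \ref{lm:purity}. So
$g_!g^!\omega$ is zero in $\Q(Z)$, and $P(T)=0$. Corollary \ref{cor:test} gives
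$P(Z)=0$, which is assertion (a).

For (b), let $i$ be a closed immersion complementary to $j$. The first two terms
of the localization triangle
\[
i_!i^!\un_B\to\un_B\to j_*\un_U
\]
are constructible by (a), and hence so is the third.
\end{proof}

\begin{prop}\label{prop:open}
Assume \textup{(U$_p$)}. For every open immersion $j:U\to X$ with $X$
quasi-excellent, the object $j_*\un_U$ is constructible.
\end{prop}

\begin{proof}
For $g:T\to X$ in $\Sch_X$, let $j_T:U_T\to T$ be the pullback of $j$, and put
$N_T=j_{T*}\un$. Define
\[
P(T)=\Map_{\Q(T)}(g^*N_X,N_T).
\]
A morphism $a:T'\to T$ acts by $a^*$, followed by composition with the base change
map $a^*N_T\to N_{T'}$. This makes $P$ a presheaf of spectra on $\Sch_X$. We claim
that it is a $\cdh$-sheaf.

If $e:T'\to T$ is \'etale, then $N_{T'}=e^*N_T$. By \ref{num:Q},
\[
P(T')=\Map_{\Q(T)}(e_\sharp e^*g^*N_X,N_T).
\]
By \ref{num:T}(3), the presheaf $P$ thus sends Nisnevich squares to cartesian
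squares. If $\pi:T'\to T$ is proper, with restriction $\pi_U:U_{T'}\to U_T$, then
\ref{num:Q} gives
\[
P(T')=\Map_{\Q(T)}(g^*N_X,\pi_*N_{T'}),\qquad
\pi_*N_{T'}=j_{T*}\pi_{U*}\un.
\]
An abstract blow-up square over $T$ restricts to one over $U_T$. Applying
\ref{num:T}(3) over $U_T$, we see that $P$ sends it to a cartesian square. This
proves the claim.

If $T$ is regular, then $N_T$ is constructible by
Proposition \ref{prop:regular}(b), so $P(T)=0$. Corollary \ref{cor:test} now gives
$\Map_{\Q(X)}(N_X,N_X)=0$.
\end{proof}

\begin{thm}\label{thm:finite}
Assume \textup{(U$_p$)}. Over quasi-excellent $\FF_p$-schemes of finite dimension,
constructible objects of $\T$ are stable under the six operations. Besides
\ref{num:T}\textup{(1)}, this means the following.
\begin{itemize}
\item[(a)] If $f:Y\to X$ is of finite type, then $f_*$ sends $\T_c(Y)$ to
$\T_c(X)$.
\item[(b)] If $f:Y\to X$ is separated of finite type, then $f^!$ sends $\T_c(X)$
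to $\T_c(Y)$.
\item[(c)] If $M$ and $N$ lie in $\T_c(X)$, then so does $\uHom(M,N)$.
\end{itemize}
\end{thm}

\begin{proof}
What remains is the usual d\'evissage of \cite{ayoub}. For (a), we may assume that
$X$ is affine, and then, by Mayer--Vietoris, that $Y$ is affine. By
\ref{num:T}(2), it suffices to treat $(fg)_*\un$ with $g$ projective. The morphism
$fg$ is an open immersion followed by a proper morphism. So
Proposition \ref{prop:open} and \ref{num:T}(1) apply.

Assertion (b) is local on $Y$. It is clear for smooth morphisms, so we may assume
that $f$ is a closed immersion, with open complement $j$. Then $f^!M$ is the fibre
of $f^*M\to f^*j_*j^*M$, and we conclude by (a).

For (c), we may take $M=h_\sharp\un(n)$ with $h$ smooth. Then
$\uHom(M,N)=h_*h^*N(-n)$, and (a) applies once more.
\end{proof}

\section{Duality}

\begin{num}\label{num:D}
Fix a regular quasi-excellent scheme $B$. For $f:X\to B$ in $\Sch_B$, put
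\[
\omega_X=f^!\un_B,\qquad D_X=\uHom(-,\omega_X).
\]
For a morphism $g:T\to X$ in $\Sch_B$, the projection formula gives natural
equivalences
\begin{equation}\label{eq:exchange}
g^!D_X\simeq D_Tg^*,\qquad g_*D_T\simeq D_Xg_!.
\end{equation}
The first one makes $D$ a morphism of presheaves of categories on $\Sch_B$, from
$\T^{\mathrm{op}}$ with the functors $g^*$ to $\T$ with the functors $g^!$.
\end{num}

\begin{prop}\label{prop:endo}
Assume \textup{(U$_p$)}. For every $X$ in $\Sch_B$, the map
$\un_X\to\uHom(\omega_X,\omega_X)$ is invertible.
\end{prop}

\begin{proof}
Fix $n\in\ZZ$. By \ref{num:D}, the functors $D_T$ induce a morphism of presheaves
of spectra on $\Sch_B$,
\begin{equation}\label{eq:endo}
\Map_{\T(T)}(\un_T(-n),\un_T)\to\Map_{\T(T)}(\omega_T,\omega_T(n)).
\end{equation}
Let $g:T\to B$ be the structural morphism. The source of \eqref{eq:endo} is
$\Map(\un_B(-n),g_*g^*\un_B)$, and its target is $\Map(g_!g^!\un_B,\un_B(n))$.
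Both are $\cdh$-sheaves by \ref{num:T}(3). If $T$ is regular, then $\omega_T$ is
invertible by Lemma \ref{lm:purity}, and so \eqref{eq:endo} is an equivalence.
Applying Corollary \ref{cor:test} to the cofibre, we find that \eqref{eq:endo} is
an equivalence for every $T$.

Now let $h:T\to X$ be smooth, separated and of finite type. The object $\omega_T$
is the tensor product of $h^*\omega_X$ with an invertible object. Hence the functor
$\Map(h_\sharp\un(-n),-)$ sends the map $\un_X\to\uHom(\omega_X,\omega_X)$ to the
equivalence \eqref{eq:endo}. The objects $h_\sharp\un(-n)$ generate $\T(X)$, and
the proposition follows.
\end{proof}

\begin{thm}\label{thm:duality}
Assume \textup{(U$_p$)}. Let $B$ be a regular quasi-excellent $\FF_p$-scheme of
finite dimension, and let $X$ be a separated $B$-scheme of finite type. Then $D_X$
preserves $\T_c(X)$, and the biduality map $M\to D_XD_XM$ is invertible for every
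$M$ in $\T_c(X)$.
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{thm:finite}. For the second one,
\ref{num:T}(2) reduces us to $M=g_*\un_Y$ with $g:Y\to X$ projective. By
\eqref{eq:exchange}, the biduality map of $M$ is the image under $g_*$ of the map
$\un_Y\to\uHom(\omega_Y,\omega_Y)$. The latter is invertible by
Proposition \ref{prop:endo}.
\end{proof}

\begin{cor}
Assume \textup{(U$_p$)}, and let $g:T\to X$ be a morphism in $\Sch_B$. For
constructible objects $M$ and $N$ over $X$, and $L$ over $T$, there are natural
equivalences
\begin{align*}
D_Tg^!M&\simeq g^*D_XM,\\
D_Xg_*L&\simeq g_!D_TL,\\
\uHom(M,N)&\simeq D_X(M\otimes D_XN).
\end{align*}
\end{cor}

\begin{proof}
For the first two, apply \eqref{eq:exchange} to $D_XM$ and to $D_TL$, take duals,
and use biduality. For the third, replace $N$ by $D_XD_XN$ and use the adjunction
between $\otimes$ and $\uHom$.
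\end{proof}

\begin{rem}
By Cohen's structure theorem, a complete noetherian local $\FF_p$-algebra is a
quotient of a power series ring over a field. So, under (U$_p$),
Theorem \ref{thm:duality} gives an integral duality on every separated scheme of
finite type over such a ring, whatever its singularities.
\end{rem}

\end{document}
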